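\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,mathtools,bm,enumerate,natbib,tikz}
\usepackage[margin=1.25in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newcommand{\E}{\mathbb{E}}
\newcommand{\mh}{\overline{\mu}}
\newcommand{\ml}{\underline{\mu}}
\newcommand{\ch}{\overline{c}}
\newcommand{\cl}{\underline{c}}

\begin{document}
\title{Rationally Inattentive Statistical Discrimination:\\ Three Is a Crowd}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A principal with limited attention promotes one of several identical agents, who invest in productivity according to how they expect to be evaluated. Echenique and Li (2025) give conditions under which, with two agents, his best equilibrium is discriminatory. We solve their two-agent problem for all parameters, in pure, mixed, and correlated strategies, and then allow any number of agents. With three or more, a single one of their conditions suffices: at every attention cost, discrimination is most profitable on a nonempty interval of investment costs, which we identify exactly. When attention is expensive, such an interval exists for general productivity distributions and a broad class of attention costs.
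\end{abstract}

\section{Introduction}
We ask when an employer with limited attention profits from treating identical workers differently. The answer depends on the size of the candidate pool. With two candidates, discrimination can be the employer's best equilibrium only if even a worker who does not invest is more likely than not to be productive. With three or more, it is the best equilibrium for some costs of attention and investment, whatever the production technology.

Statistical discrimination has been traced to self-fulfilling beliefs about investment \citep{arrow} and to unequal information about groups \citep{phelps}. \citet{EL}, henceforth EL, join the two accounts. Their employer decides what to learn about two workers who compete for a promotion. He tilts his evaluation toward the worker whom he expects to invest, and the tilt can make his expectation come true. EL's main theorems show that, for intermediate attention costs, this equilibrium is more profitable than the impartial one.

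That conclusion concerns two workers who play pure strategies. It rests on two restrictions on the production technology, an upper bound on the cost of investment, and an implicit lower bound on the same cost. The compatibility of these conditions is checked numerically, and the profitability of mixed and correlated equilibria is left open.

We first allow any number $n\geq3$ of workers, and keep only the weaker of EL's two restrictions on technology. We find the most profitable pure-strategy equilibrium and give a necessary and sufficient condition for it to be discriminatory. When the investment cost is below an explicit bound that does not depend on $n$, the result looks as follows:
\begin{center}
\begin{tikzpicture}
\draw[->] (0,0)--(11,0) node[below,font=\scriptsize]{Attention cost};
\draw[line width=3pt,red] (3,0)--(7.5,0);
\draw (3,.1)--(3,-.1) node[below,font=\scriptsize]{$\lambda_{n-1}$};
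\draw (7.5,.1)--(7.5,-.1) node[below,font=\scriptsize]{$\lambda^*$};
\node[above,font=\scriptsize,align=center] at (1.5,.1){Best eq.\ is impartial,\\ everyone invests};
\node[above,font=\scriptsize,align=center] at (5.25,.1){Best eq.\ is discriminatory,\\ only some invest};
\node[above,font=\scriptsize,align=center] at (9.25,.1){No eq.\ with\\ investment};
\end{tikzpicture}
\end{center}
The middle region is never empty. Its right end is the same for all $n$, while its left end reaches zero once $n$ is large.

Three lessons emerge. First, two workers are a special case. We solve that case with no parameter restriction, in pure, mixed, and correlated strategies, and find which part of EL's conditions is needed. Second, with three or more workers discrimination can be unavoidable: over a range of attention costs, pure-strategy equilibria exist and all of them are discriminatory. Third, in a large pool, cheap attention does not restore impartiality.

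Section~\ref{sec:ext} shows that the profitability of discrimination among three or more workers survives mixed strategies. For high attention costs, it also gives an asymptotically exact condition that holds for general productivity distributions and attention cost functions.

\section{Model}
The game is that of EL, with $n\geq2$ agents. Agent $i$ either \emph{works}, at cost $C>0$, or \emph{shirks}, at no cost. Her productivity $\theta_i\in\{0,1\}$ equals one with probability $\mu_i=\mh$ if she works and $\mu_i=\ml$ if she shirks, where $0<\ml<\mh<1$. Given efforts, productivities are independent. A principal promotes exactly one agent. That agent gains one unit, and the principal earns her productivity.

The principal observes neither efforts nor $\bm\theta=(\theta_1,\dots,\theta_n)$. He may acquire any signal about $\bm\theta$ before deciding, and pays $\lambda>0$ times the mutual information between $\bm\theta$ and the signal. The principal and the agents choose their strategies simultaneously.

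As in EL, \emph{equilibrium} means Bayes Nash equilibrium in which agents use pure strategies, unless we say otherwise. In a \emph{mixed} equilibrium agents may randomize independently, and $\mu_i\in[\ml,\mh]$ denotes the resulting probability that $\theta_i=1$. In a \emph{correlated} equilibrium a mediator privately recommends efforts to the agents, and the principal knows only the distribution of the recommendations. Each class contains the previous one.

\section{Results}
We fix terminology, state the results, and then lay out the argument. Proofs are in Appendix~\ref{sec:proofs}.

\subsection{Preliminaries}
It is standard that signals can be taken to be promotion recommendations. A \emph{signal structure} $\pi$ thus gives the probability $\pi_i(\bm\theta)$ that agent $i$ is promoted in state $\bm\theta$.

\begin{definition}
A signal structure is \emph{impartial} if permuting the agents' productivities permutes their promotion probabilities in the same way, and \emph{discriminatory} otherwise. An equilibrium takes the label of its signal structure.
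\end{definition}

\begin{definition}
\emph{Discrimination pays} within a class of equilibria if the class contains a discriminatory equilibrium that gives the principal strictly more than each of its impartial equilibria.
\end{definition}

Write $\Delta\mu=\mh-\ml$, $A=\mh(1-\ml)$, $B=\ml(1-\mh)$, and
\[
c=\frac{C}{\Delta\mu},\qquad \gamma=e^{1/\lambda},\qquad T=\frac{\gamma-1}{\gamma+1},\qquad \tau=\frac{A-B}{A+B}.
\]
As $\lambda$ rises from $0$ to $\infty$, $T$ falls from $1$ to $0$. The number $\tau\in(0,1)$ measures how much effort matters for productivity.

Call $D_i=\E[\pi_i\mid\theta_i=1]-\E[\pi_i\mid\theta_i=0]$ the \emph{incentive} of agent $i$. Working raises her promotion probability by $\Delta\mu\,D_i$, so it is optimal if and only if $D_i\geq c$. A \emph{$k$-profile} is an effort profile with $k$ workers and $n-k$ shirkers. The principal's best response to it is unique (Lemma~\ref{lem:signal}). Let $H_k$ and $L_k$ be the incentives that this response gives to a worker and to a shirker. A $k$-profile is sustained in equilibrium if and only if
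\begin{equation}\label{eq:IC}
L_k\leq c\leq H_k,
\end{equation}
where the left inequality is dropped for $k=n$ and the right one for $k=0$.

For $n\geq3$ we use a weak form of the first part of EL's Assumption 1.
\begin{assumption}\label{as}
$\mh+\ml\geq1$.
\end{assumption}

\subsection{Main results}
The first theorem concerns existence, and the second profit.

\begin{theorem}\label{thm:exist}
Let $n\geq3$ and let Assumption~\ref{as} hold. There are thresholds $0\leq\lambda_{n-1}\leq\dots\leq\lambda_0<\infty$, of which the positive ones are distinct, with the following properties.
\begin{enumerate}[(i)]
\item An impartial equilibrium exists if and only if $\lambda\leq\lambda_{n-1}$, in which case everyone works, or $\lambda\geq\lambda_0$, in which case everyone shirks.
\item For each $k\in\{2,\dots,n-1\}$, a discriminatory equilibrium with exactly $k$ workers exists whenever $\lambda\in[\lambda_k,\lambda_{k-1}]$. Hence, for $\lambda\in(\lambda_{n-1},\lambda_1]$, equilibria exist and all are discriminatory.
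\item $\lambda_{n-1}>0$ if and only if $c<[1-(1-\mh)^{n-1}]/(n\mh)$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:profit}
Let $n\geq3$ and let Assumption~\ref{as} hold. Define $\cl=H_n$ and $\ch=\max_{1\leq k\leq n}H_k$, which depend on $\lambda$ but not on $c$.
\begin{enumerate}[(i)]
\item For every $\lambda$ we have $\cl<\ch$, and discrimination pays if and only if $\cl<c\leq\ch$. Whenever $c\leq\ch$, the most profitable equilibrium has exactly $\max\{k:H_k\geq c\}$ workers.
\item $\cl<1/(n\mh)$ and $\ch\geq\frac12\min\{T,\tau\}$, with equality if $T\leq\tau$.
\item If $c\leq\tau/2$, then discrimination pays if and only if $\lambda\in(\lambda_{n-1},\lambda^*]$, where
\[
\lambda^*=\Big(\ln\frac{1+2c}{1-2c}\Big)^{-1}>\lambda_{n-1}.
\]
\end{enumerate}
\end{theorem}

The third theorem settles the two-agent case. Let $s=2\ml-1$ and, for $t\in[0,\tau]$,
\[
S(t)=\kappa(t)+\sqrt{\kappa(t)^2+t^2},\qquad\text{where }\kappa(t)=\frac{c(1-t^2)}{1+st}.
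\]

\begin{theorem}\label{thm:two}
Let $n=2$, with no restriction on $C$, $\mh$, or $\ml$.
\begin{enumerate}[(i)]
\item Among pure equilibria, discrimination pays if and only if $S(\tau)\leq T<2c$. Some $\lambda$ meets this condition if and only if
\[
\ml>\frac12\quad\text{and}\quad\frac12\sqrt{\frac{\tau}{2\mh-1}}<c<\frac{\ml(1-\ml)}{A+B}.
\]
This range of $c$ is nonempty whenever $\ml>1/2$.
\item Among mixed equilibria, and also among correlated equilibria, discrimination pays if and only if $\min_{t\in[0,\tau]}S(t)\leq T<2c$. Some $\lambda$ meets this condition if and only if
\[
\ml>\frac12\quad\text{and}\quad c<\frac{\ml(1-\ml)}{A+B}.
\]
\end{enumerate}
\end{theorem}

To see why a third agent matters, consider Table~\ref{tab}. When all three agents work, each competes against two equals, and her incentive is only $.14$. When two work, the principal finds the third not worth his attention. The workers then face a two-person contest, and their incentive rises to $1/6$. For $c\in(.14,1/6]$, universal effort cannot be sustained but the effort of two agents can. For $c\in(.14,.146]$, no impartial pure equilibrium exists at all.

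\begin{table}[ht]
\centering
\caption{Incentives for $n=3$, $(\mh,\ml)=(.8,.6)$, and $\gamma=2$.}\label{tab}
\begin{tabular}{|l|c|c|c|c|}\hline
Number of workers $k$&0&1&2&3\\\hline
A worker's promotion probability&--&1&$1/2$&$1/3$\\\hline
$H_k$&--&0&.167&.140\\\hline
$L_k$&.147&0&0&--\\\hline
\end{tabular}
\end{table}

With two agents, favoring one of them weakens her only rival, and a contest without a serious rival gives little reason to work. With three or more, the principal can favor several agents, who still compete with one another. The task of the proof is to extend this logic to low attention costs. There shirkers are not ignored, and we have no closed form for the principal's best response.

\subsection{Analysis}
\paragraph{Notations.} For $x$ in the unit simplex of $\mathbb R^n$, let $Z=\sum_jx_j\gamma^{\theta_j}$. For $y\geq0$, let
\[
h(y)=\frac{\gamma}{\gamma+y}-\frac1{1+y}.
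\]
The function $h$ is single-peaked at $\sqrt\gamma$, and $h(1)=h(\gamma)=T/2$.

\paragraph{Best response functions.} The principal's best response is a logit rule whose \emph{weights} $x_i$ are the agents' overall promotion probabilities.

\begin{lemma}\label{lem:signal}
For every $\bm\mu\in[\ml,\mh]^n$, the optimal signal structure is unique. It is $\pi_i=x_i\gamma^{\theta_i}/Z$, where $x$ maximizes $\E\ln Z$. If $\mu_i=\mu_j$, then $x_i=x_j$. If $\mu_i>\mu_j$, then $x_i>x_j$ or $x_i=x_j=0$. The signal structure is impartial if and only if all the $\mu_i$ are equal.
\end{lemma}

\begin{lemma}\label{lem:incentive}
Under the optimal signal structure, $D_i=0$ if $x_i=0$. Otherwise
\begin{equation}\label{eq:D}
D_i=\E\,h\Big(\sum_{j\neq i}\frac{x_j}{x_i}\gamma^{\theta_j}\Big)=\frac{x_i(v-\mu_i)}{\mu_i(1-\mu_i)},\qquad\text{where } v=\frac{\gamma(1-\E[1/Z])}{\gamma-1}.
\end{equation}
\end{lemma}

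\paragraph{Equilibrium construction.} Because $h$ is not monotone, a stronger rival can raise or lower an agent's incentive, depending on the state. The key step is to sign the effect on average. Let $F(b)=\E\,h(\sum_jb_j\gamma^{\theta_j})$ be the incentive of an agent whose rivals carry relative weights $b_j\geq0$.

\begin{lemma}\label{lem:bias}
\begin{enumerate}[(i)]
\item If $\mu_j\geq1/2$, then $F$ is strictly decreasing in $b_j$ on $[1,\infty)$.
\item Suppose that $b_j<1$, and that another rival $l$ has $b_l=1$ and $\mu_j+\mu_l\geq1$. Then raising $b_j$ to $1$ strictly lowers $F$.
\end{enumerate}
\end{lemma}

Part (ii) needs a rival who is treated on equal terms. Such a rival can coexist with a handicapped one only if $n\geq3$.

Lemma~\ref{lem:bias} lets us compare every profile with an explicit benchmark. For $0\leq j\leq n-1$, let $K_j$ count the productive agents among $n-1$ rivals, $j$ of whom work. Then
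\[
\Phi_j=\E\,h\big(n-1+(\gamma-1)K_j\big)
\]
is the incentive that an agent facing these rivals would have under equal weights. Thus $L_0=\Phi_0$ and $H_n=\Phi_{n-1}$.

\begin{lemma}\label{lem:interlace}
Let $n\geq3$ and let Assumption~\ref{as} hold.
\begin{enumerate}[(i)]
\item $\Phi_0>\Phi_1>\dots>\Phi_{n-1}$. Each $\Phi_j$ is continuous and strictly decreasing in $\lambda$, and vanishes as $\lambda\to\infty$.
\item For $1\leq k\leq n-1$ we have $L_k<\Phi_k\leq H_{k+1}$. The last inequality is strict if $k\leq n-2$.
\end{enumerate}
\end{lemma}

Part (ii) says that if $k+1$ workers cannot be motivated, then no shirker wants to join $k$ workers. The shirkers' constraint in (\ref{eq:IC}) therefore holds automatically at the largest $k$ for which the workers' constraint does. The threshold $\lambda_j$ in Theorem~\ref{thm:exist} is the solution of $\Phi_j=c$, or zero if there is none.

\paragraph{Equilibrium profit.} Let $W(\bm\mu)=\lambda\max_x\E\ln Z$ be the principal's optimal profit. Ranking equilibria does not require separate estimates of revenue and attention cost.

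\begin{lemma}\label{lem:profit}
If $\bm\mu'\geq\bm\mu$, then $W(\bm\mu')\geq W(\bm\mu)$. The inequality is strict if $\mu'_i=\max_j\mu'_j>\mu_i$ for some $i$. In particular, profit at a $k$-profile is strictly increasing in $k$.
\end{lemma}

The last lemma shows that shirkers, however numerous, cannot dilute the incentives of two workers beyond a fixed bound.

\begin{lemma}\label{lem:bound}
Let $n\geq3$ and let Assumption~\ref{as} hold. Then $H_n<T/2$. If $T\leq\tau$, then $\ch=H_2=T/2$. If $T>\tau$, then $H_2\geq\tau/2$.
\end{lemma}

\section{Implication and discussion}
\paragraph{Pool size and cheap attention.} Under EL's assumptions, discrimination disappears as $\lambda\to0$, so a large enough cut in the attention cost eliminates it. This is no longer so in a large pool. Under Assumption~\ref{as}, if $1/(n\mh)\leq c\leq\tau/2$, then $\lambda_{n-1}=0$, and discrimination pays at every $\lambda\leq\lambda^*$. One promotion cannot motivate everyone, however well it is allocated.

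\paragraph{The two-agent conditions.} Theorem~\ref{thm:two} shows that EL's requirement $\ml>1/2$ is necessary. It replaces their upper bound $c<\mh(1-\mh)/(A+B)$ by a larger one, which is sharp. It makes their lower bound on $c$ explicit, and shows that this bound vanishes once agents can randomize. Take $(\mh,\ml)=(.8,.6)$, the values in their numerical illustration. Their upper bound is about $.364$, which rules out every $c$ at which discrimination pays in pure strategies. The exact range is approximately $(.435,.545)$ in pure strategies and $(0,.545)$ in mixed strategies.

\paragraph{Model discussions.} Assumption~\ref{as} cannot simply be deleted from Theorem~\ref{thm:profit}. Let $\mh,\ml\to0$ with a fixed ratio $r>1$. Then $\E[\ln Z]/\ml$ converges uniformly to $\sum_ir_i\ln(1+(\gamma-1)x_i)$, where $r_i=r$ for workers and $r_i=1$ for shirkers. Incentives converge to $h(1/x_i-1)$, evaluated at the maximizer of this limit. For large $\gamma$, the maximizer is close to $r_i/\sum_jr_j$, so every $1/x_i-1$ lies on the increasing branch of $h$. Hence $H_k<L_k$ for all $0<k<n$ once $\ml$ is small, and no $C$ supports a discriminatory equilibrium at that $\lambda$.

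Two questions remain open for $n\geq3$. Theorem~\ref{thm:profit} identifies the exact set of pairs $(\lambda,c)$ at which discrimination pays, and each section with $\lambda$ fixed is an interval. We have proved that the section with $c$ fixed is an interval only for $c\leq\tau/2$. For larger $c$, we know that it contains $(\lambda_{n-1},\lambda_1]$ and excludes all $\lambda\leq\lambda_{n-1}$. Second, for mixed equilibria we have an exact condition only as $\lambda\to\infty$. For a given $\lambda$, the condition below is sufficient, and we do not claim that it is necessary.

\section{Extension: Mixed Strategies and General Attention Costs}\label{sec:ext}
Randomization fills the gap in Theorem~\ref{thm:exist}(i) with an impartial equilibrium in which everyone works with the same probability. One may worry that this equilibrium displaces the discriminatory ones. Let $\Phi(\mu)=\E\,h(n-1+(\gamma-1)K)$, where $K$ is binomial with parameters $n-1$ and $\mu$, and let $\hat\mu=\mh-\Delta\mu/n$.

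\begin{theorem}\label{thm:mixed}
Let $n\geq3$ and let Assumption~\ref{as} hold. There is exactly one impartial mixed equilibrium. For every $\lambda$ we have $\Phi(\hat\mu)<H_{n-1}$, and discrimination pays among mixed equilibria whenever $\Phi(\hat\mu)\leq c\leq H_{n-1}$.
\end{theorem}

We next drop Assumption~\ref{as}, binary productivity, and mutual information. Let productivity take values in a finite subset of $[0,1]$. Working and shirking induce distinct full-support distributions, the first of which first-order stochastically dominates the second. Let $\Delta>0$ be the difference in their means. Let the attention cost be $\lambda$ times the \emph{Csisz\'ar information} \citep{csiszar,BDP},
\[
\min_x\ \E\sum_ix_i\,\phi\big(\pi_i(\bm\theta)/x_i\big),
\]
where $x$ ranges over the simplex. A term with $x_i=0$ is zero if $\pi_i(\bm\theta)=0$ and infinite otherwise. The function $\phi:[0,\infty)\to[0,\infty)$ is continuous, convex, and twice continuously differentiable near $1$, with $\phi(1)=0$, $\phi''(1)=1$, and $\phi(r)/r\to\infty$ as $r\to\infty$. Mutual information is the case $\phi(r)=r\ln r-r+1$.

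\begin{theorem}\label{thm:general}
In this setting, let $n\geq3$, fix $\rho>0$ other than $(n-1)/n^2$ and $1/4$, and set $C=\rho\Delta/\lambda$. For all sufficiently large $\lambda$, discrimination pays, among pure and among mixed equilibria alike, if and only if
\[
\frac{n-1}{n^2}<\rho<\frac14.
\]
\end{theorem}

The window does not depend on $\phi$ or on the distributions, and it closes exactly at $n=2$. Together with Theorem~\ref{thm:two}, it yields a dichotomy for the baseline model.

\begin{corollary}
Fix any $n\geq2$ and $0<\ml<\mh<1$. Among pure equilibria, and likewise among mixed equilibria, discrimination pays for some $(C,\lambda)$ if and only if $n\geq3$ or $\ml>1/2$.
\end{corollary}

\section{Related literature}
\paragraph{Statistical discrimination.} The model, the question, and the complementarity between biased attention and unequal investment are due to EL. The two-agent best responses in the proof of Theorem~\ref{thm:two} are their Lemmas 1 and 2 in different coordinates. Their online appendix raises the questions about mixed and correlated equilibria that Theorem~\ref{thm:two}(ii) answers. \citet{CL} study self-fulfilling stereotypes with exogenous signals, while \citet{bartos} and \citet{FSW} let employers choose their information. These three papers screen candidates one at a time, so the number of rivals does not enter as it does here.

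\paragraph{Rational inattention.} We use the cost of \citet{sims} and the optimality conditions of \citet{MM} and \citet{CDL}. The latter paper shows that an inattentive decision maker may ignore some options altogether, as the principal does in Table~\ref{tab}. The problem of maximizing $\E\ln Z$ is a log-optimal betting problem in the sense of \citet{kelly}. \citet{BDP} bring Csisz\'ar information into economics, and the duality in the proof of Theorem~\ref{thm:general} is a special case of theirs.

\paragraph{Incentive contracting.} It is known that a designer may gain from shortlisting two contestants \citep{FM,CG}, from biasing a contest \citep{DR,FW}, or from rewarding identical agents unequally \citep{winter}. Those designers commit to their rules. Our principal cannot, so both the shortlist and the bias must be best responses to the efforts that they induce.

\appendix
\section{Proofs}\label{sec:proofs}
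\subsection{Preliminaries}
\paragraph{Notations.} Let $\epsilon=1/(\gamma-1)$, which is increasing in $\lambda$ and satisfies $1+2\epsilon=1/T$. Note that $T\leq\tau$ if and only if $\gamma\leq A/B$. For $y>0$ we have $h(y)=(\gamma-1)/(\gamma+1+y+\gamma/y)$. Therefore
\begin{equation}\label{eq:h}
y\leq y'\ \text{ and }\ yy'\geq\gamma\quad\Longrightarrow\quad h(y)\geq h(y'),
\end{equation}
and the conclusion is strict if both hypotheses are strict.

\paragraph{The principal's problem.} We use the following result of \citet{MM} and \citet{CDL}. For any full-support prior, $\pi$ is optimal if and only if $\pi_i=x_i\gamma^{\theta_i}/Z$ for some $x$ that maximizes $\E\ln Z$ over the simplex. The optimal profit is $\lambda\max_x\E\ln Z$, and $x$ is a maximizer if and only if
\begin{equation}\label{eq:KKT}
\E[\gamma^{\theta_i}/Z]\leq1\quad\text{for all }i,\text{ with equality if }x_i>0.
\end{equation}
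In particular, $x_i=\E\pi_i$.

For $i\neq j$, let $R=\sum_{l\neq i,j}x_l\gamma^{\theta_l}$. With independent productivities,
\begin{equation}\label{eq:pair}
\E\frac{\gamma^{\theta_i}-\gamma^{\theta_j}}{Z}=(\gamma-1)\,\E\left[\frac{\mu_i(1-\mu_j)}{R+\gamma x_i+x_j}-\frac{\mu_j(1-\mu_i)}{R+x_i+\gamma x_j}\right].
\end{equation}

\subsection{Useful lemmas and their proofs}
\paragraph{Proof of Lemma~\ref{lem:signal}.} In the state where only $i$ is productive, $Z=1+(\gamma-1)x_i$. Thus $\E\ln Z$ is strictly concave in $x$, and its maximizer is unique. By symmetry, agents with the same $\mu_i$ have the same weight. If $\mu_i>\mu_j$ and $x_i\leq x_j$, then (\ref{eq:pair}) is strictly positive. So (\ref{eq:KKT}) is slack for $j$, and $x_j=x_i=0$. Finally, $\pi(\bm0)=x$, so $\pi$ is impartial if and only if all weights are $1/n$. By the above, this happens if and only if all the $\mu_i$ are equal.\qed

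\paragraph{Proof of Lemma~\ref{lem:incentive}.} If $x_i=0$, then $\pi_i\equiv0$. Otherwise $\pi_i=\gamma^{\theta_i}/(\gamma^{\theta_i}+y)$ with $y=\sum_{j\neq i}(x_j/x_i)\gamma^{\theta_j}$, which gives the first formula. By (\ref{eq:KKT}), $\E[1/Z]+(\gamma-1)\E[\theta_i/Z]=1$. Hence $\E[\theta_i\pi_i]=x_i\gamma\E[\theta_i/Z]=x_iv$. The second formula follows from $\mu_i(1-\mu_i)D_i=\operatorname{Cov}(\theta_i,\pi_i)$ and $\E\pi_i=x_i$.\qed

\paragraph{Proof of Lemma~\ref{lem:bias}.} We first show that, for $R\geq0$ and $\alpha\geq\alpha'>0$,
\begin{equation}\label{eq:key}
a\longmapsto\alpha\,h(\gamma a+R)+\alpha'\,h(a+R)\quad\text{is strictly decreasing on }[1,\infty).
\end{equation}
By (\ref{eq:h}), $h(\gamma a+R)$ is decreasing on this range, so it suffices to take $\alpha=\alpha'=1$. The derivative is then
\[
\left[\frac1{(1+a+R)^2}-\frac1{(1+a+R/\gamma)^2}\right]+\gamma\left[\frac1{(1+\gamma a+R)^2}-\frac1{(\gamma+a+R)^2}\right].
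\]
The first bracket is nonpositive. The second is negative for $a>1$, because $1+\gamma a-(\gamma+a)=(\gamma-1)(a-1)$. This proves (\ref{eq:key}).

\medskip\noindent Part (i): Condition on the other rivals' productivities, let $R$ be their contribution to the sum, and apply (\ref{eq:key}) with $\alpha=\mu_j$ and $\alpha'=1-\mu_j$.

\medskip\noindent Part (ii): Condition on all rivals except $j$ and $l$, and let $R$ be their contribution. If $(\theta_l,\theta_j)=(1,0)$, the argument of $h$ rises from $\gamma+b_j+R$ to $\gamma+1+R$. If $(\theta_l,\theta_j)=(0,1)$, it rises from $1+\gamma b_j+R$ to $1+\gamma+R$. In both cases the product of the two arguments exceeds $\gamma$, so $h$ falls by (\ref{eq:h}). The remaining two states contribute
\[
\mu_j\mu_l\,h(\gamma a+R)+(1-\mu_j)(1-\mu_l)\,h(a+R),
\]
where $a$ rises from $1+b_j$ to $2$. The first coefficient exceeds the second by $\mu_j+\mu_l-1\geq0$, so (\ref{eq:key}) applies.\qed

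\paragraph{Proof of Lemma~\ref{lem:interlace}.} Part (i): Let $\xi(K)=h(n-1+(\gamma-1)K)$. The arguments of $h$ at $K$ and $K+1$ are at least $2$ and $\gamma+1$, so $\xi(K)>\xi(K+1)$ by (\ref{eq:h}). Since $K_{j+1}$ strictly dominates $K_j$ in the first-order sense, $\Phi_j>\Phi_{j+1}$. Moreover,
\begin{equation}\label{eq:xi}
\xi(K)=\frac{(n-1)\epsilon+K}{n\epsilon+K}\cdot\frac1{n\epsilon+K+1}.
\end{equation}
The first factor is nonincreasing in $\epsilon$, and the second decreases strictly to zero.

\medskip\noindent Part (ii): Consider a shirker at a $k$-profile. If her weight is zero, then $L_k=0<\Phi_k$. Otherwise, by Lemma~\ref{lem:signal}, her $k$ working rivals have relative weight above one, and her other rivals have relative weight one. Assumption~\ref{as} gives $\mh>1/2$. Applying Lemma~\ref{lem:bias}(i) to each worker in turn yields $L_k<\Phi_k$.

Now consider a worker at a $(k+1)$-profile, with $1\leq k\leq n-2$. She has $k\geq1$ working rivals of relative weight one, and at least one shirking rival. All shirking rivals have relative weight below one. Applying Lemma~\ref{lem:bias}(ii) to each shirker in turn, with $l$ a worker, yields $H_{k+1}>\Phi_k$. For $k=n-1$ we have $H_n=\Phi_{n-1}$.\qed

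\paragraph{Proof of Lemma~\ref{lem:profit}.} Let $x$ be optimal for $\bm\mu$. As $\ln Z$ is nondecreasing in $\bm\theta$,
\[
W(\bm\mu')\geq\lambda\E_{\bm\mu'}\ln Z\geq\lambda\E_{\bm\mu}\ln Z=W(\bm\mu).
\]
Let $i$ be as in the statement. If the first inequality is an equality, then $x$ is optimal for $\bm\mu'$, so $x_i>0$ by Lemma~\ref{lem:signal}. But then the second inequality is strict.\qed

\paragraph{Proof of Lemma~\ref{lem:bound}.} Let $Q_k$ be a worker's incentive when $k$ workers have weight $1/k$ each and everyone else has weight zero. Then $Q_1=0$ and $Q_2=T/2$. Since $2\mh\geq1$, Lemma~\ref{lem:bias}(ii) with $b_j=0$ gives $Q_{k+1}<Q_k$ for $k\geq2$. In particular, $H_n=Q_n<T/2$.

Suppose $T\leq\tau$, that is, $A\geq\gamma B$. At the weights just described, each worker satisfies (\ref{eq:KKT}) with equality, by symmetry. For a worker $i$ and a shirker $j$, (\ref{eq:pair}) is nonnegative because $R+\gamma x_i\leq\gamma(R+x_i)$. So these weights are optimal at the $k$-profile. Hence $H_k=Q_k$ for every $k$, and $\ch=H_2=T/2$.

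Suppose now that $T>\tau$, and consider a $2$-profile. Let $U$ and $V$ be the average productivities of the workers and of the shirkers. If the workers have total weight $z$, then $Z=(\gamma-1)N(z)$, where $N(z)=\epsilon+zU+(1-z)V$. The optimal total weight $z^*$ maximizes the concave function $\E\ln N(z)$ on $[0,1]$. We show that $z^*\geq\tau/T$ and that $H_2\geq z^*T/2$, which together prove the lemma.

\medskip\noindent\emph{Step 1: $z^*\geq\tau/T$.} Put $z=\tau/T=\tau(1+2\epsilon)\in(\tau,1)$. The derivative of the objective at $z$ is the expectation of
\[
\frac{U-V}{N(z)}=\frac1{1-z}\Big(\frac{\epsilon+U}{N(z)}-1\Big),
\]
which is convex in $V$. Replacing $V$ by its mean $\ml$ gives a lower bound. With $M_j=\epsilon+(1-z)\ml+jz/2$, and by symmetry between the two workers, this bound equals
\begin{equation}\label{eq:step1}
(1-\mh)\Big(\frac A{M_1}-\frac B{M_0}\Big)+\mh\Big(\frac A{M_2}-\frac B{M_1}\Big).
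\end{equation}
Let $\eta=\epsilon+(1-z)(2\ml-\frac12)$. Direct substitution gives
\[
(1+\tau)M_0-(1-\tau)M_1=\tau\eta,\qquad(1+\tau)M_1-(1-\tau)M_2=\tau(\eta+z).
\]
As $A/B=(1+\tau)/(1-\tau)$, expression (\ref{eq:step1}) is a positive multiple of
\[
\frac{(1-\mh)\eta}{M_0}+\frac{\mh(\eta+z)}{M_2}.
\]
This is positive if $\ml\geq1/4$, because then $\eta>0$.

If $\ml<1/4$, Assumption~\ref{as} gives $\mh>3/4$, so $A/B>9$ and $z>\tau>4/5$. We have $\eta\geq\epsilon-(1-z)/2$ and $M_0\geq(1-z)\ml\geq(1-z)(1-\mh)$, so the first term is at least $-1/2$. We also have $\eta+z>\epsilon+7/10$ and $M_2\leq\epsilon+1$, so the second term exceeds $\frac34\cdot\frac7{10}>\frac12$. In both cases the derivative is positive, and $z^*\geq z$.

\medskip\noindent\emph{Step 2: $H_2\geq z^*T/2$.} Let $v(z)=\gamma(1-\E[1/Z])/(\gamma-1)$ at total weight $z$. Apply Lemma~\ref{lem:incentive} to our profile, and to the two-agent problem in which both agents work:
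\[
H_2=\frac{z^*}2\cdot\frac{v(z^*)-\mh}{\mh(1-\mh)},\qquad\frac T2=\frac12\cdot\frac{v(1)-\mh}{\mh(1-\mh)}.
\]
It suffices to show that $v(z^*)\geq v(1)$ when $z^*<1$. Since $\E[1/N(z)]$ is convex in $z$, it is enough that its derivative at $z^*$ be nonnegative.

Take a worker $i$ and a shirker $j$. At the optimal weights, define
\[
u(a)=\E\Big[\big(\epsilon+a+\textstyle\sum_{l\neq i,j}x_l\theta_l\big)^{-1}\Big].
\]
The first-order condition $\E[(\theta_i-\theta_j)/N]=0$ reads $Au(x_i)=Bu(x_j)$. The derivative in question is
\[
-\E\frac{\theta_i-\theta_j}{N^2}=Au'(x_i)-Bu'(x_j)=Au(x_i)\left[\frac{u'(x_i)}{u(x_i)}-\frac{u'(x_j)}{u(x_j)}\right].
\]
The function $u$ is log-convex by the Cauchy--Schwarz inequality, and $x_i>x_j$. So the bracket is nonnegative.\qed

\subsection{Proofs of theorems}
\paragraph{Proof of Theorem~\ref{thm:exist}.} By Lemma~\ref{lem:interlace}(i), the thresholds are well defined and ordered as stated. Moreover, $\Phi_j\geq c$ if and only if $\lambda\leq\lambda_j$, and $\Phi_j\leq c$ if and only if $\lambda\geq\lambda_j$.

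By Lemma~\ref{lem:signal}, an equilibrium is impartial if and only if $k\in\{0,n\}$. Part (i) then follows from (\ref{eq:IC}), $L_0=\Phi_0$, and $H_n=\Phi_{n-1}$. If $\lambda\in[\lambda_k,\lambda_{k-1}]$ with $2\leq k\leq n-1$, Lemma~\ref{lem:interlace}(ii) gives
\[
L_k<\Phi_k\leq c\leq\Phi_{k-1}<H_k,
\]
which proves Part (ii). As $\lambda\to0$, (\ref{eq:xi}) tends to $1/(K+1)$ for $K\geq1$ and to $1-1/n$ for $K=0$. Hence $\Phi_{n-1}$ increases to
\[
\frac{1-(1-\mh)^n}{n\mh}-\frac{(1-\mh)^{n-1}}n=\frac{1-(1-\mh)^{n-1}}{n\mh},
\]
which proves Part (iii).\qed

\paragraph{Proof of Theorem~\ref{thm:profit}.} Part (i): By Lemma~\ref{lem:interlace}, $\ch\geq H_2>\Phi_1>\Phi_{n-1}=\cl$. If $c>\ch$, no equilibrium has a worker, so none is discriminatory. If $c\leq\ch$, let $k^*=\max\{k:H_k\geq c\}$. Either $k^*=n$, or $L_{k^*}<H_{k^*+1}<c$ by Lemma~\ref{lem:interlace}(ii). In both cases the $k^*$-profile is sustained in equilibrium. No equilibrium has more workers, so by Lemma~\ref{lem:profit} every equilibrium with a different number of workers is strictly less profitable. The equilibrium is discriminatory if and only if $k^*<n$, that is, $c>\cl$.

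\medskip\noindent Part (ii): The limit computed in the previous proof gives $\cl<1/(n\mh)$. The rest is Lemma~\ref{lem:bound}.

\medskip\noindent Part (iii): Let $2c\leq\tau$. If $T<2c$, then $\ch=T/2<c$. If $T\geq2c$, then $\ch\geq\frac12\min\{T,\tau\}\geq c$. So $c\leq\ch$ if and only if $T\geq2c$, that is, $\lambda\leq\lambda^*$. Also, $\cl<c$ if and only if $\lambda>\lambda_{n-1}$. At $\lambda^*$ we have $\cl<T/2=c$ by Lemma~\ref{lem:bound}, so $\lambda^*>\lambda_{n-1}$.\qed

\paragraph{Proof of Theorem~\ref{thm:two}.} Fix any joint distribution of efforts. Let $\sigma_i$ be the probability that agent $i$ works, labeled so that $\sigma_1\geq\sigma_2$, and let $\sigma_{12}$ be the probability that both work. Let $P_{10}$ and $P_{01}$ be the probabilities of the states $(1,0)$ and $(0,1)$, and let $t=(P_{10}-P_{01})/(P_{10}+P_{01})$. Then $t\geq0$, because $P_{10}-P_{01}=\Delta\mu(\sigma_1-\sigma_2)$.

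\medskip\noindent\emph{Best responses.} Write $x_1=(1+w)/2$ with $w\in[-1,1]$. The principal maximizes $(1+t)\ln(1+Tw)+(1-t)\ln(1-Tw)$, so $w=\min\{t/T,1\}$. Let
\[
G(t)=\frac{\max\{T^2-t^2,0\}}{T(1-t^2)}\leq T.
\]
The logit formula gives $\pi_1(0,0)=\pi_1(1,1)=x_1$ and
\[
\pi_1(1,0)-x_1=\tfrac12(1-t)G(t),\qquad x_1-\pi_1(0,1)=\tfrac12(1+t)G(t).
\]
If agent $i$ believes her rival to be productive with probability $m_i$, the incentives are therefore
\begin{equation}\label{eq:two}
D_1=\tfrac12G(t)[1+(2m_1-1)t],\qquad D_2=\tfrac12G(t)[1-(2m_2-1)t].
\end{equation}
The signal structure is impartial if and only if $t=0$, and then $D_1=D_2=T/2$.

\medskip\noindent\emph{The case $T\geq2c$.} There is an impartial equilibrium in which both agents work. No distribution of efforts gives the principal more, since $\ln Z$ is nondecreasing in $\bm\theta$. So discrimination does not pay in any of the three classes.

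\medskip\noindent\emph{The case $T<2c$.} In the unique impartial equilibrium, both agents shirk. We claim that $\sigma_2=0$ in every correlated equilibrium. Otherwise, the agents' beliefs when told to work satisfy
\[
m_1=\ml+\Delta\mu\frac{\sigma_{12}}{\sigma_1}\leq\ml+\Delta\mu\frac{\sigma_{12}}{\sigma_2}=m_2.
\]
Adding their obedience constraints gives $2c\leq G(t)[1+(m_1-m_2)t]\leq T$, a contradiction.

Correlated and mixed equilibria therefore coincide. They are described by $\mu_1\in[\ml,\mh]$, or equivalently by $t\in[0,\tau]$, which is continuous and increasing in $\mu_1$. Agent 1's incentive is $D_1(t)=\frac12G(t)(1+st)$. Thus $D_1(t)\geq c$ if and only if $T^2-2\kappa(t)T-t^2\geq0$, that is, $T\geq S(t)$. This condition is necessary for an equilibrium with $t>0$.

Conversely, suppose $D_1(t)\geq c$. As $c>T/2\geq G(t)/2$, we must have $t>0$ and $s>0$. Then $m_2=\mu_1>1/2$, so $D_2\leq G(t)/2<c$ and agent 2 prefers to shirk. Hence a pure discriminatory equilibrium exists if and only if $T\geq S(\tau)$. If $T\geq S(t)$ for some $t\in[0,\tau]$, take the largest such $t$. Either $t=\tau$, or $D_1(t)=c$ by continuity, and in both cases we have a mixed equilibrium. By Lemma~\ref{lem:profit}, these equilibria are strictly more profitable than the impartial one. This proves the first sentence of each part.

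\medskip\noindent\emph{The conditions on primitives.} Since $T$ ranges over $(0,1)$, some $\lambda$ satisfies $S(t)\leq T<2c$ if and only if $S(t)<\min\{1,2c\}$. We have just seen that this requires $s>0$ and $t>0$. As $S(t)$ is the positive root of $T^2-2\kappa(t)T-t^2$, we have, for $t>0$,
\[
S(t)<1\iff2c<1+st,\qquad S(t)<2c\iff4c^2(s+t)>t(1+st).
\]
From the definitions,
\[
1+s\tau=\frac{2\ml(1-\ml)}{A+B},\qquad\frac{s+\tau}{1+s\tau}=2\mh-1.
\]
Setting $t=\tau$ gives the condition in Part (i). Its range is nonempty when $s>0$, because $\tau<(s+\tau)(1+s\tau)$.

For Part (ii), the conditions $s>0$ and $2c<1+s\tau$ are necessary by the above. They are also sufficient. If $2c>1$, then $S(\tau)<1<2c$. If $2c\leq1$, every small $t>0$ satisfies both inequalities.\qed

\paragraph{Proof of Theorem~\ref{thm:mixed}.} By Lemma~\ref{lem:signal}, agents in an impartial equilibrium share a common $\mu$, and each has incentive $\Phi(\mu)$. Since $\xi$ is strictly decreasing, $\Phi'<0$. So exactly one $\mu^*\in[\ml,\mh]$ satisfies the equilibrium conditions, which are $\Phi(\mu^*)\geq c$ if $\mu^*>\ml$ and $\Phi(\mu^*)\leq c$ if $\mu^*<\mh$.

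Each agent is promoted with probability $1/n=\E[\pi_i\mid\theta_i=0]+\mu\Phi(\mu)$. Hence
\[
\mu\Phi(\mu)=\frac1n-\E\frac1{n+(\gamma-1)K}.
\]
The binomial expectation of a convex function of $K$ is convex in $\mu$, so $\mu\Phi(\mu)$ is concave. Bounding it by its tangent at $\mh$, and using $n\hat\mu>(n-1)\mh$, we obtain
\[
\Phi(\hat\mu)\leq\Phi(\mh)-\Phi'(\mh)\frac{\mh\,\Delta\mu}{n\hat\mu}<\Phi(\mh)-\Phi'(\mh)\frac{\Delta\mu}{n-1}=\Phi_{n-2}<H_{n-1}.
\]
The equality holds because the incentive under equal weights is symmetric in the $n-1$ rivals' probabilities $\mu_j$ and affine in each. The last inequality is Lemma~\ref{lem:interlace}(ii).

Now let $\Phi(\hat\mu)\leq c\leq H_{n-1}$. Then $L_{n-1}<\Phi(\mh)<c$, so the $(n-1)$-profile is sustained in equilibrium. Also $\mu^*\leq\hat\mu$. By Lemma~\ref{lem:profit}, the impartial equilibrium yields at most $\lambda\E\ln(1+(\gamma-1)J/n)$, where $J$ is binomial with parameters $n$ and $\hat\mu$. Equal weights are not optimal at the $(n-1)$-profile. That profile therefore yields strictly more than $\lambda\E\ln(1+(\gamma-1)J'/n)$, where $J'$ is its number of productive agents.

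It remains to compare the two expectations. This is a case of an inequality of \citet{hoeffding}, which we verify directly. For $a\geq0$ and $w=1-e^{-a}$, the inequality of arithmetic and geometric means gives
\[
\E e^{-aJ'}=(1-\mh w)^{n-1}(1-\ml w)\leq(1-\hat\mu w)^n=\E e^{-aJ}.
\]
Since $\ln(1+y)=\int_0^\infty e^{-a}(1-e^{-ay})\,da/a$, the expectation with $J'$ is at least that with $J$.\qed

\paragraph{Proof of Theorem~\ref{thm:general}.} Let $\beta=1/\lambda$ be small. All error terms below are uniform in $x$, $\bm\theta$, and the agents' strategies. For $u$ near zero, the problem $\phi^*(u)=\max_{r\geq0}\{ur-\phi(r)\}$ has the unique solution $\psi(u)=(\phi')^{-1}(u)=1+u+o(u)$, and $\phi^*(u)=u+O(u^2)$.

The principal's profit is $\max_x\E\Psi(x,\bm\theta)$, where
\[
\Psi(x,\bm\theta)=\max_y\Big\{y\cdot\bm\theta-\lambda\sum_ix_i\phi(y_i/x_i)\Big\}
\]
and $y$ ranges over the simplex. For every $t\in[0,1]$,
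\begin{equation}\label{eq:dual}
y\cdot\bm\theta-\lambda\sum_ix_i\phi(y_i/x_i)\leq t+\lambda\sum_ix_i\phi^*\big(\beta(\theta_i-t)\big),
\end{equation}
with equality if and only if $y_i=x_i\psi(\beta(\theta_i-t))$ for all $i$. As $\psi$ is continuous and increasing with $\psi(0)=1$, exactly one $t=t(x,\bm\theta)\in[0,1]$ makes these $y_i$ sum to one. It satisfies $t=x\cdot\bm\theta+o(1)$. Every optimal signal structure therefore has, for some optimal $x$, the form
\[
\pi_i=x_i\psi\big(\beta(\theta_i-t(x,\bm\theta))\big)=x_i[1+\beta(\theta_i-x\cdot\bm\theta)]+o(\beta).
\]
Agent $i$'s net gain from working is then
\begin{equation}\label{eq:gain}
\beta\Delta\,[x_i(1-x_i)-\rho+o(1)].
\end{equation}
In a state where all productivities are equal, $\pi=x$. So $\pi$ is impartial if and only if $x$ is uniform.

We also need a test for optimality. Given $x^*$, let $t^*=t(x^*,\bm\theta)$ and
\[
e_i=\lambda\E\phi^*(\beta(\theta_i-t^*))=\E\theta_i-\E t^*+O(\beta).
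\]
By (\ref{eq:dual}), $\E\Psi(x,\bm\theta)\leq\E t^*+\sum_ix_ie_i$ for all $x$, with equality at $x^*$. Thus $x^*$ is optimal if it puts weight only on agents with the largest $e_i$. By symmetry, uniform weights are optimal when all agents make the same choice. For small $\beta$, the weights $(\frac12,\frac12,0,\dots,0)$ are optimal when only agents 1 and 2 work.

If $\rho<(n-1)/n^2$, then by (\ref{eq:gain}) there is an impartial equilibrium in which everyone works. Since $\Psi$ is nondecreasing in $\bm\theta$, no equilibrium is more profitable. If $\rho>1/4$, nobody works in any equilibrium. All equilibria are then equally profitable, and one of them is impartial.

Finally, let $(n-1)/n^2<\rho<1/4$. By (\ref{eq:gain}), nobody works in any impartial equilibrium, so its profit is at most a shirker's mean productivity plus $O(\beta)$. The profile in which only agents 1 and 2 work is sustained by the weights $(\frac12,\frac12,0,\dots,0)$, again by (\ref{eq:gain}). This equilibrium is pure and discriminatory. Its profit is at least a worker's mean productivity, which the principal could earn by promoting agent 1 outright. The two means differ by $\Delta>0$, so discrimination pays for small $\beta$.\qed

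\end{document}
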